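\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm d}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\title{Down a staircase to an elliptic fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and direct proof of the theorem of Fayad, Marco and Sauzin that an orbit of a Gevrey symplectic diffeomorphism can converge to a non-resonant elliptic fixed point. The proof works already in $\R^4$, and for every frequency vector.
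\end{abstract}

\maketitle

\section{Introduction}

Identify $\R^{2n}$, with its standard symplectic form, with $\C^n$, and for $\om\in\R^n$ put
\[
S_\om(z_1,\dots,z_n)=(e^{2\pi i\om_1}z_1,\dots,e^{2\pi i\om_n}z_n).
\]
A fixed point of a symplectic map is called elliptic, with frequency vector $\om$, when the derivative of the map at that point is conjugate to $S_\om$. It is non-resonant when $1,\om_1,\dots,\om_n$ are rationally independent.

Such a point need not be Lyapunov stable. Smooth unstable examples are due to Anosov and Katok \cite{AK} and to Douady \cite{Dou}. For Hamiltonian flows, real analytic ones were found by Fayad \cite{Fay}; see also \cite{FPSS}. It is a stronger requirement that one single orbit should converge to the fixed point. Fayad, Marco and Sauzin \cite{FMS} achieved this in $\R^6$, in Gevrey regularity. Their example is the limit of an induction, each stage of which changes the map, the frequency vector and the initial point.

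The purpose of this note is to replace that induction by one formula for a Hamiltonian and a direct check that a given curve solves its equations. We work with the norms of \cite{MS,FMS}. For $\al>1$, $L>0$ and a smooth map $F=(F_1,\dots,F_{2n})$ from $\R^{2n}$ to itself, let
\[
\norm{F}_{\al,L}=\sum_{j=1}^{2n}\ \sum_{\ell\in\N^{2n}}
\frac{L^{|\ell|\al}}{\ell!^{\al}}\,\sup_{\R^{2n}}|\pa^\ell F_j| .
\]
The class $\cU^{\al,L}$ consists of the symplectic diffeomorphisms $\Psi$ of $\R^{2n}$ such that $\Psi-\Id$ has finite norm and vanishes to infinite order at the origin.

\begin{Main}\label{thm}
Let $n\ge2$, $\al>1$ and $L>0$. For every $\om\in\R^n$ and every $\gamma>0$, there are $\Psi\in\cU^{\al,L}$ with $\norm{\Psi-\Id}_{\al,L}\le\gamma$ and a point $z\ne0$ such that $T=\Psi\circ S_\om$ satisfies $T^m(z)\to0$ as $m\to+\infty$.
\end{Main}

The main theorem of \cite{FMS} is this statement for $n=3$ and for one non-resonant vector $\om$, produced by the construction. The case $n=2$ was left open there. Theorem~\ref{thm} does not hold for $n=1$, because a Diophantine elliptic fixed point of a smooth area preserving map is stable, by a theorem of Herman \cite{FK}. Our proof uses cut-off functions and gives no information on the real analytic case.

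Several ideas of the proof are borrowed. The drift of the actions along a line on which a resonance persists goes back to Moser \cite{Mos} and Nekhoroshev \cite{Nek}. Trujillo \cite{Tru} used a sequence of such lines, with a different orbit on each, to obtain unstable Gevrey equilibria. Flat corrections of the frequencies, which are constant in turn on overlapping intervals accumulating at $0$, were introduced by Eliasson, Fayad and Krikorian \cite{EFK} and adapted to equilibria by Fayad and Saprykina \cite{FS}. Shrinking the coordinates one after the other, with the help of rational frequencies, is the strategy of \cite{FMS}. What we add is a way of joining the resonant segments into one exact orbit, which can be written down before the Hamiltonian is completely chosen.

\section{Preliminaries and plan of the construction}

Until the last paragraph of Section~\ref{sec:proof} we take $n=2$. We fix $\al,L,\om,\gamma$ and use the coordinates
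\[
z_j=\sqrt{I_j/\pi}\;e^{2\pi i\theta_j}\quad(j=1,2),
\qquad u=I_1+I_2=\pi|z|^2 .
\]
Where $I_1I_2\neq0$, Hamilton's equations are $\dot\theta_j=\pa H/\pa I_j$ and $\dot I_j=-\pa H/\pa\theta_j$. Thus the flow of $\om\cdot I$ is $S_{t\om}$.

\subsection*{The plan}
The model to keep in mind is
\[
\frac pq\,I_1+\frac{\eps}{2\pi q}\sin2\pi(q\theta_1-pt-\varphi).
\]
On its solutions with $q\theta_1-pt=\varphi$, the action $I_1$ decreases at speed $\eps$, however small $\eps>0$ is, and $I_2$ stays constant. We shall lower $I_1$ and $I_2$ alternately in this way, so that $(I_1,I_2)$ goes down a staircase with rounded corners. While one action is at rest, the frequency of its angle is moved to a new rational number, closer to the corresponding component of $\om$. The quantity $u$ tells us which step we are on.

The steps are numbered by $k\ge1$. \emph{The subscripts of $z$, $I$, $\theta$ and $\om$ are read modulo $2$}, so that step $k$ lowers $I_k$. We write $k\equiv j$ for congruence modulo $2$.

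\subsection*{Gevrey bounds}
Put
\[
M=\tfrac18(4L)^{-\al},\qquad
\eta=\min\Big\{\frac{\gamma}{64},\frac1{12M}\Big\}.
\]
For a smooth function or map $f$ on $\R^4$, real or complex valued, let $|f|_r$ be the supremum of the moduli of all partial derivatives of order $r$ of its components, and let
\[
[f]=\sup_{r\ge0}\frac{|f|_r}{M^r\,r!^\al}.
\]
The following estimate is of a standard kind. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:flow}
Let $X_t$, $0\le t\le1$, be vector fields on $\R^4$ supported in a fixed ball, whose space derivatives of every order $r\ge0$ are continuous in $(t,z)$. If $[X_t]\le\eta$ for all $t$, then the time-one map $\Psi$ satisfies $\norm{\Psi-\Id}_{\al,L}\le\gamma$.
\end{lemma}

Fix $\beta\in(1,\al)$. A smooth function is Gevrey-$\beta$ if, on each compact set, its derivatives of order $r$ are bounded by $C^{r+1}r!^\beta$ for some $C$. We use two textbook facts \cite[\S1.4]{Rod}. First, Gevrey-$\beta$ functions form an algebra, which contains the real analytic functions and is stable under differentiation and under composition on the right with real analytic maps. Second, the function $g$ equal to $\exp(-x^{-1/(\beta-1)})$ for $x>0$ and to $0$ for $x\le0$ is Gevrey-$\beta$. Since $\beta<\al$, every compactly supported Gevrey-$\beta$ function $f$ on $\R^4$ satisfies $[\nabla f]<\infty$.

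\subsection*{The cut-off functions}
For $k\ge1$ let
\[
U_k=(2^{-k},\,3\cdot2^{-k}),\qquad
G_k=[\tfrac34\,2^{-k},\,2^{-k}].
\]
The intervals $U_k$ cover $(0,1]$. Those whose indices have the same parity are disjoint, and $G_k$ is the gap between $U_{k+2}$ and $U_k$. Choose Gevrey-$\beta$ functions $\rho_k,\sigma_k$ on $\R$ such that
\begin{itemize}
\item $0<\rho_k\le1$ on $U_k$, and $\rho_k=0$ elsewhere;
\item $\sigma_k=1$ on $[2^{-k},1]$, and $\sigma_k=0$ outside $[\frac34\,2^{-k},2]$.
\end{itemize}
For $\rho_k$ take a bump of the form $g(x-a)g(b-x)$. For $\sigma_k$ take a primitive of the difference of two such bumps, normalized to have integral $1$ and supported in $G_k$ and in $[1,2]$.

\subsection*{The Hamiltonian}
The functions $A_k=\sigma_k(u)I_k$ and $B_k=\sigma_k(u)$ on $\R^4$ are Gevrey-$\beta$ and compactly supported. By the density of the rationals, we can choose fractions
\[
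p_k/q_k=\om_k+\de_k\qquad(p_k,q_k\in\Z,\ q_k\ge1)
\]
with $|\de_k|\le2^{-k}$ and
\begin{equation}\label{eq:delta}
|\de_k-\de_{k+2}|\,\big([\nabla A_k]+[\nabla B_k]\big)\le2^{-k-1}\eta .
\end{equation}
Indeed, it is enough to impose at most three smallness conditions on each $\de_k$.

Next let $F_k=\rho_k(u)\,\sigma_{k+3}(I_k)\,e^{2\pi iq_k\theta_k}$. This function vanishes near the plane $\{z_k=0\}$, away from which its last factor is real analytic. So it too is Gevrey-$\beta$ and compactly supported, and we can choose $\eps_k\in(0,2^{-k}]$ with
\begin{equation}\label{eq:eps}
\eps_k\,[\nabla F_k]\le2^{-k-1}\eta .
\end{equation}

Given any numbers $a_k\in[0,1]$ and $\varphi_k\in\R$, we define the $1$-periodic Hamiltonian $H_t=\om\cdot I+P_t$ by
\begin{equation}\label{eq:P}
\begin{split}
P_t={}&\sum_{k\ge1}(\de_k-\de_{k+2})\,\sigma_k(u)\,(I_k-a_k)\\
&+\sum_{k\ge1}\frac{\eps_k}{2\pi q_k}\,\rho_k(u)\,\sigma_{k+3}(I_k)\,
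\sin2\pi(q_k\theta_k-p_kt-\varphi_k).
\end{split}
\end{equation}
The first sum tunes the frequencies and the second one moves the actions.

\begin{lemma}\label{lem:P}
Whatever the $a_k\in[0,1]$ and $\varphi_k\in\R$, the series \eqref{eq:P} converges with all its space derivatives, uniformly in $(t,z)$. The function $P_t$ is supported in $\{u\le2\}$, vanishes to infinite order at the origin, and satisfies $[\nabla P_t]\le\eta$.
\end{lemma}

\begin{proof}
The $k$th terms of the two sums are $(\de_k-\de_{k+2})(A_k-a_kB_k)$ and $\eps_k\operatorname{Im}(cF_k)$, where $c$ is independent of $z$ and $|c|\le1$. Both are supported in $\{u\le2\}$ and vanish near the origin. By \eqref{eq:delta} and \eqref{eq:eps}, the norm $[\,\cdot\,]$ of the gradient of each is at most $2^{-k-1}\eta$. Summing over $k$ gives all the assertions.
\end{proof}

\section{The descent mechanism}

Only the numbers $a_k$ and $\varphi_k$ remain to be chosen. We shall read them off a curve whose definition does not involve them.

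\begin{prop}\label{prop}
There are $a_k\in[0,1]$ and $\varphi_k\in\R$ for which $H_t$ has a solution $z(t)$, $t\ge0$, along which $u$ decreases from $1$ and tends to $0$.
\end{prop}

\begin{proof}
For $j=1,2$ and $s\in(0,1]$, put
\[
v_j(s)=\sum_{k\equiv j}\eps_k\rho_k(s),\qquad
\Omega_j(s)=\om_j+\sum_{k\equiv j}(\de_k-\de_{k+2})\,\sigma_k(s).
\]
The subscripts of $v$ and $\Omega$, and of $J$ and $\vartheta$ below, are also read modulo $2$.

\step{1. The actions.}
The function $v_1+v_2$ is smooth and positive on $(0,1]$. It is at most $2s$, because $\eps_k\le2^{-k}<s$ when $s\in U_k$. Hence the solution of
\[
\dot s=-v_1(s)-v_2(s),\qquad s(0)=1,
\]
exists for all $t\ge0$, is positive, and decreases to $0$. Set
\[
J_j(t)=\int_t^\infty v_j(s(\tau))\,\dd\tau ,
\]
so that $\dot J_j=-v_j(s)$, $J_j\ge0$ and $J_1+J_2=s$.

Since $v_k$ vanishes on $G_k$, the function $J_k$ is constant while $s(t)$ crosses $G_k$. \emph{Let $a_k\in[0,1]$ be this constant.} As $\sigma_k'$ vanishes on $(0,1]\setminus G_k$, we have
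\begin{equation}\label{eq:a}
\sigma_k'(s(t))\,\big(J_k(t)-a_k\big)=0\qquad\text{for all }t\ge0.
\end{equation}
While $s(t)$ crosses $G_{k+1}$, it is $J_{k+1}$ that is constant. So $J_k$ then drops by the length of $G_{k+1}$, which is $2^{-k-3}$. It follows that $J_k(t)\ge2^{-k-3}$ as long as $s(t)\ge2^{-k}$. In particular $J_1$ and $J_2$ never vanish, and
\begin{equation}\label{eq:one}
\sigma_{k+3}(J_k(t))=1\qquad\text{whenever }s(t)\in U_k .
\end{equation}

\step{2. The angles.}
Set
\[
\vartheta_j(t)=\int_0^t\Omega_j(s(\tau))\,\dd\tau .
\]
If $s\in U_k\cap(0,1]$, then $\sigma_l(s)=1$ for $l\ge k$ and $\sigma_l(s)=0$ for $l\le k-2$. The sum defining $\Omega_k(s)$ therefore telescopes:
\[
\Omega_k(s)=\om_k+(\de_k-\de_{k+2})+(\de_{k+2}-\de_{k+4})+\dots=p_k/q_k .
\]
So $q_k\vartheta_k(t)-p_kt$ is constant on the interval of times at which $s(t)\in U_k$. \emph{Let $\varphi_k$ be this constant.}

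\step{3. The equations of motion.}
Let $z(t)$ be the point with coordinates $I_j=J_j(t)$ and $\theta_j=\vartheta_j(t)$. At this point $u=s(t)$. We compute the space differential of $H_t$ at $z(t)$ term by term, as Lemma~\ref{lem:P} allows.

By \eqref{eq:a}, the $k$th term of the first sum in \eqref{eq:P} has differential $(\de_k-\de_{k+2})\sigma_k(s)\,\dd I_k$.

The $k$th term of the second sum has differential $\eps_k\rho_k(s)\,\dd\theta_k$. Indeed, if $s\notin U_k$, then $\rho_k(s)=\rho_k'(s)=0$ and both expressions vanish. If $s\in U_k$, then the argument of the sine is $0$ by the choice of $\varphi_k$. Only the derivative of the sine contributes, and \eqref{eq:one} gives the stated value.

Adding up, we find
\[
\dd H_t\big(z(t)\big)=\sum_{j=1,2}\Big(\Omega_j(s(t))\,\dd I_j+v_j(s(t))\,\dd\theta_j\Big).
\]
Hamilton's equations along the curve thus read $\dot\vartheta_j=\Omega_j(s)$ and $\dot J_j=-v_j(s)$, and they hold by definition.
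\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Take $a_k$, $\varphi_k$ and $z(t)$ from Proposition~\ref{prop}. Let $\Phi^t$ be the flow of $H_t$ from time $0$ to time $t$. It is defined for all $t$, since $P_t$ is supported in $\{u\le2\}$. Put $T=\Phi^1$. As $H_t$ is $1$-periodic, $T^m(z(0))=z(m)$. This tends to $0$, and $z(0)\neq0$.

It remains to examine the symplectic diffeomorphism $\Psi=T\circ S_\om^{-1}$. The path
\[
\psi^t=S_{(1-t)\om}\circ\Phi^t\circ S_\om^{-1},\qquad0\le t\le1,
\]
goes from $\Id$ to $\Psi$, and is generated by the Hamiltonian $P_t\circ S_{(t-1)\om}$. This function is again given by \eqref{eq:P}, with $\varphi_k$ replaced by $\varphi_k+(1-t)q_k\om_k$. By Lemma~\ref{lem:P}, its vector field $X_t$ satisfies the hypotheses of Lemma~\ref{lem:flow}. Hence $\norm{\Psi-\Id}_{\al,L}\le\gamma$.

Lemma~\ref{lem:P} also gives $|X_t(z)|\le C_r|z|^r$ for every $r\ge1$, uniformly in $t$. The case $r=1$ yields $|\psi^t(z)|\le e^{C_1}|z|$, and then $|\Psi(z)-z|\le C_re^{rC_1}|z|^r$ for every $r$. So $\Psi\in\cU^{\al,L}$, and the theorem is proved for $n=2$.

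For $n>2$, apply this to $(\om_1,\om_2)$ and take the diffeomorphism $\Psi\times\Id$ of $\R^4\times\R^{2n-4}$, with the point $(z(0),0)$. Its difference with the identity still vanishes to infinite order at the origin, and has the same norm as before. \qed

\appendix
\section{The Gevrey estimate for flows}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:flow}]
We use the usual method of differentiating a transport equation. Write the flow map from time $1-t$ to time $1$ as $\Id+w_t$, and put $Y_t=X_{1-t}$. The maps $w_t$ are supported in a fixed ball, $w_1=\Psi-\Id$, and
\[
(\pa_t-Y_t\cdot\nabla)\,w_t=Y_t,\qquad w_0=0 .
\]
For a multi-index $\ell$ with $|\ell|=r$, the Leibniz formula gives
\[
(\pa_t-Y_t\cdot\nabla)\,\pa^\ell w_t=\pa^\ell Y_t
+\sum_{0\ne\mu\le\ell}\binom\ell\mu(\pa^\mu Y_t\cdot\nabla)\,\pa^{\ell-\mu}w_t .
\]
Integrate along the trajectories of $-Y_t$. Since $\sum_{|\mu|=j}\binom\ell\mu=\binom rj$, we obtain
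\begin{equation}\label{eq:int}
|w_t|_r\le\int_0^t\Big(|Y_\tau|_r
+4\sum_{j=1}^r\binom rj|Y_\tau|_j\,|w_\tau|_{r-j+1}\Big)\dd\tau .
\end{equation}

For $1\le j\le r$ we have $j!\,(r-j+1)!\le r!$ and $\binom rj\,j!\,(r-j+1)!\le r\cdot r!$. Therefore
\[
\binom rj\,j!^\al\,(r-j+1)!^\al\le r\cdot r!^\al .
\]
Consider the continuous functions
\[
b_r(t)=\max_{0\le j\le r}\frac{|w_t|_j}{(2M)^j\,j!^\al}.
\]
Since $[Y_\tau]\le\eta$, the $j$th term of the sum in \eqref{eq:int} is at most $2^{-j}\eta\,r\,(2M)^{r+1}r!^\al\,b_r(\tau)$. Hence
\[
\frac{|w_t|_r}{(2M)^r\,r!^\al}\le\eta+8M\eta\,r\int_0^tb_r(\tau)\,\dd\tau .
\]
The right-hand side is non-decreasing in $r$, so it also bounds $b_r(t)$. As $8M\eta\le2/3<\log2$, Gronwall's lemma gives $b_r(1)\le2^r\eta$. Thus
\[
|\Psi-\Id|_r\le\eta\,(4M)^r\,r!^\al\qquad\text{for all }r\ge0 .
\]
Finally, $|\ell|!\le4^{|\ell|}\ell!$ for $\ell\in\N^4$, and $4M(4L)^\al=1/2$. Summing over $\ell$ and over the four components, we get
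\[
\norm{\Psi-\Id}_{\al,L}\le4\eta\sum_{\ell\in\N^4}2^{-|\ell|}=64\,\eta\le\gamma .
\qedhere
\]
\end{proof}

\end{document}
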